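\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathcal F}
\newcommand{\RB}{R_{\mathrm{Ban}}}
\newcommand{\RH}{R_{\mathrm{Hil}}}

\title{Sharp comparison of greedy reduced bases\\ with Kolmogorov widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_n$ be the error of the weak greedy reduced basis algorithm on a compact set, and let $d_m$ be the Kolmogorov width of that set. With no decay assumption, we prove $\sigma_{2m-1}\le Cm\,d_m$ in every Banach space and $\sigma_{2m-1}\le C\sqrt m\,d_m$ in Hilbert space. Both bounds are sharp. More generally, we find the exact order of the worst ratio $\sigma_{\lambda m-1}/d_m$ for every rational $\lambda>1$, in both settings. In Hilbert space, the number of greedy steps needed in the worst case to come within a constant factor of $d_m$ is $m\log^*m+O(m)$, where $\log^*$ is the iterated logarithm. We also show that the algorithm preserves the constant $c$ in a rate $e^{-cn^\alpha}$, and we remove the remaining logarithmic loss for polynomial rates in Banach spaces.
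\end{abstract}

\section{Introduction}

Let $\F$ be a compact subset of a real Banach space $X$, and let $0<\gamma\le1$. The weak greedy algorithm selects $f_0,f_1,\ldots\in\F$ such that
\[
\dist(f_n,V_n)\ge\gamma\sigma_n,\qquad
V_n=\spn\{f_0,\dots,f_{n-1}\},\qquad
\sigma_n=\sup_{f\in\F}\dist(f,V_n),
\]
where $V_0=\{0\}$. The case $\gamma=1$ is the pure greedy algorithm. The errors $\sigma_n$ are nonincreasing. Their benchmark is the Kolmogorov width
\[
d_m=\inf_{\dim Y\le m}\ \sup_{f\in\F}\dist(f,Y)\le\sigma_m .
\]
All logarithms are natural.

\subsection{Previous results}

\paragraph{Direct comparisons.}
Improving on Buffa, Maday, Patera, Prud'homme and Turinici \cite{BMPPT}, Binev et al.\ \cite{BCDDPW} proved that in Hilbert space, for $\gamma=1$,
\begin{equation}\label{eq:binev}
\sigma_m\le 2^{m+1}d_m/\sqrt3 ,
\end{equation}
and that the order $2^m$ is sharp. The main theorem of DeVore, Petrova and Wojtaszczyk \cite[Theorem 3.2]{DPW} states that in Hilbert space, for $1\le m<K$,
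\begin{equation}\label{eq:dpw}
\prod_{j=1}^K\sigma_{N+j}^2\le\gamma^{-2K}\Big(\frac Km\Big)^m\Big(\frac K{K-m}\Big)^{K-m}\sigma_{N+1}^{2m}\,d_m^{2K-2m}.
\end{equation}
They also proved a Banach space analogue. These inequalities give
\begin{equation}\label{eq:sqrt}
\sigma_{2m}\le\gamma^{-1}\sqrt{2d_0d_m}\quad\text{(Hilbert)},\qquad
\sigma_{2m}\le2\gamma^{-1}\sqrt{m\,d_0d_m}\quad\text{(Banach)}.
\end{equation}
Neumayer, Pozharska and Ullrich \cite[Theorem 2.5 and its proof]{NPU} deduced from \eqref{eq:dpw} that $\sigma_n\le16d_m$ for $n\ge4m\log_2(2+d_0/d_m)$ and $\gamma=1/2$. One can do better with the known tools. Starting from \eqref{eq:binev} and iterating \eqref{eq:dpw} with $K=2m$ gives $\sigma_n\le Cd_m$ after $O(m\log m)$ pure greedy steps. For $n=O(m)$, however, this argument bounds $\sigma_n/d_m$ only by an exponential in $m$. Li and Siegel \cite{LS} obtained direct comparisons with a different benchmark, the entropy numbers of the symmetric convex hull of $\F$.

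\paragraph{Rates.}
If $d_n=O(e^{-cn^\alpha})$, then \eqref{eq:sqrt} gives $\sigma_n=O(e^{-c'n^\alpha})$ with some $c'<c$. For pivoted QR, which is the greedy algorithm on the columns of a matrix, Gilles \cite{G} showed that singular values $O(\rho^n)$ give $\sigma_n=O(\rho^{n/2})$. In the same situation \eqref{eq:binev} gives $O((2\rho)^n)$.

A rate $d_n=O(n^{-\alpha})$ is preserved in Hilbert space \cite{BCDDPW}. For a Banach space, let $\Delta_n(X)\le\sqrt n$ be the supremum of the Banach--Mazur distances to Euclidean space of its subspaces of dimension at most $n$. Suppose $\Delta_n(X)=O(n^\mu)$ and $\alpha>\mu$. Improving on \cite{DPW} and on Wojtaszczyk \cite{W}, Nguyen \cite{N} proved
$\sigma_n=O\big(n^{\mu-\alpha}(\log n)^{\min(\alpha,1/2)}\big)$.

To our knowledge these are the best previously known general bounds.

\subsection{New results}

The first theorem replaces $\sqrt{d_0d_m}$ in \eqref{eq:sqrt} by $d_m$, at only polynomial cost.

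\begin{theorem}\label{thm:banach}
Let $m,k\ge1$ and $\kappa_k=(k+1)(1+1/k)^k<e(k+1)$. In every Banach space,
\begin{equation}\label{eq:main}
\sigma_{m+k-1}\le\sqrt e\,\big(\gamma^{-2}\kappa_k\big)^{\frac{m+k}{2k}}\,d_m .
\end{equation}
In a Hilbert space the right side may be divided by $\sqrt{k+1}$. In particular,
\[
\sigma_{2m-1}\le e^{3/2}\gamma^{-2}(m+1)\,d_m\quad\text{(Banach)},\qquad
\sigma_{2m-1}\le e^{3/2}\gamma^{-2}\sqrt{m+1}\,d_m\quad\text{(Hilbert)}.
\]
\end{theorem}

Since $\kappa_1=4$, the case $k=1$ recovers the order in \eqref{eq:binev}.

In Hilbert space, each further $m$ steps replace the loss by its logarithm, roughly speaking. Put
\[
L_0(m)=m,\qquad L_r(m)=\max\{1,\log L_{r-1}(m)\},\qquad
\log^*m=\min\{r\ge0:L_r(m)=1\}.
\]

\begin{theorem}\label{thm:hilbert}
Let $\Gamma=4e^4\gamma^{-4}$. In a Hilbert space, for all integers $r\ge1$ and $1\le k\le m$,
\[
\sigma_{rm+k-1}\le\big(\Gamma^2L_{r-1}(m)\big)^{\frac m{2k}}\,d_m .
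\]
\end{theorem}

Both theorems are sharp. Fix $\gamma$. Let $\RB(m,n)$ be the least $R$ such that $\sigma_n\le Rd_m$ for all Banach spaces, all compact sets and all runs of the algorithm. Define $\RH(m,n)$ in the same way for Hilbert spaces.

\begin{theorem}\label{thm:sharp}
\textup{(a)} Let $\lambda>1$ be rational. For all $m\ge1$ with $\lambda m$ an integer,
\[
\RB(m,\lambda m-1)\asymp m^{\frac{\lambda}{2(\lambda-1)}}.
\]
\textup{(b)} Let $\theta\in(0,1]$ be rational. For all integers $r,m\ge1$ with $\theta m$ an integer,
\[
\RH\big(m,(r+\theta)m-1\big)\asymp L_{r-1}(m)^{\frac1{2\theta}}.
\]
The implied constants depend only on $(\gamma,\lambda)$ and $(\gamma,\theta)$, respectively. The lower bounds are attained by the pure greedy algorithm on finite sets.
\end{theorem}

For example, the worst ratios $\sigma_n/d_m$ have the following orders.
\[
\begin{array}{l|cccc}
n&\frac32m-1&2m-1&3m-1&4m-1\\ \hline
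\text{Banach}&m^{3/2}&m&m^{3/4}&m^{2/3}\\
\text{Hilbert}&m&\sqrt m&\sqrt{\log m}&\sqrt{\log\log m}
\end{array}
\]

On the Euclidean set $\{e_0,\gamma e_1,\dots,\gamma e_n\}$ the algorithm may select $e_0$ last. Then $\sigma_n=1$ and $d_1\le\gamma$. Hence, for all $m\ge1$ and all $n$,
\begin{equation}\label{eq:trivial}
\RB(m,n)\ge\RH(m,n)\ge1/\gamma\ge1.
\end{equation}
The next theorem determines how long it takes to reach any larger constant.

\begin{theorem}\label{thm:star}
Fix $C>1/\gamma$. The least $n$ such that $\RH(m,n)\le C$ equals
\[
m\log^*m+O_{C,\gamma}(m).
\]
In particular, there are no constants $C_1,C_2$ such that $\sigma_{C_1m}\le C_2d_m$ always holds, even for the pure greedy algorithm in Hilbert space.
\end{theorem}

\begin{theorem}\label{thm:rates}
Let $X$ be any Banach space and let $\alpha,c>0$.

\textup{(a)} If $d_n\le C_0e^{-cn^\alpha}$ for $n\ge1$, then for all sufficiently large $n$,
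\[
\sigma_n\le C_0\exp\big(-cn^\alpha+C_{\alpha,c,\gamma}\,n^{\alpha/2}\sqrt{\log n}\big).
\]
Moreover, $\limsup\sigma_n^{1/n}=\limsup d_n^{1/n}$ for every compact set.

\textup{(b)} If $d_n\le C_0\max(1,n)^{-\alpha}$ for $n\ge0$, then for $n\ge1$,
\[
\sigma_{n-1}\le\sqrt{2e}\,(4e)^\alpha\gamma^{-1}C_0\,\Delta_{2n}(X)\,n^{-\alpha}.
\]
\end{theorem}

For pivoted QR, $d_n$ is at most the $(n+1)$-st singular value, so (a) improves the rate $\rho^{n/2}$ to $\rho^{n-o(n)}$. Part (b) gives $\sigma_n=O(n^{1/2-\alpha})$ in every Banach space. For $\alpha>1$ this matches the example in \cite[Section 5]{DPW}.

\paragraph{Sampling.}
The proofs of our upper bounds also apply to complex scalars and, when $\gamma<1$, to bounded sets. Consider the unit ball of a reproducing kernel Hilbert space with bounded kernel. Let $g_n$ and $c_m$ be its linear sampling widths and Gelfand widths in the uniform norm. By \cite[Sections 3--4]{NPU}, we have $g_n\le\sigma_n$ and $c_m=d_m$, where $\F$ is the set of kernel translates. Theorem~\ref{thm:star}, with $\gamma$ close to $1$, therefore gives $g_n\le(1+\epsilon)c_m$ for $n\ge m\log^*m+C_\epsilon m$. This improves \cite[Theorem 2.5]{NPU}.

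\paragraph{Methods.}
The triangular matrix description of the algorithm is from \cite{BCDDPW,DPW}, and the determinant lemma is from \cite{DPW}. The new step in the upper bounds is to rescale the columns by the unknown greedy errors before applying that lemma. This leads to Proposition~\ref{prop:weighted}, which contains \eqref{eq:dpw} as its unweighted case. The Hilbert space examples use geometric column scaling, as in Kahan's matrix \cite{K} and in \cite{BCDDPW}. We combine it with orthogonal blocks having small entries and with a recursive construction.

\section{Upper bounds}

We write $\|\cdot\|_F$ for the Frobenius norm and $|\cdot|_\infty$ for the largest absolute value of an entry. The following is a form of \cite[Lemma 2.1]{DPW}.

\begin{lemma}\label{lem:det}
Let $G,E$ be square matrices of size $m+k$ with $\rank(G-E)\le m$. Then
\[
|\det G|^2\le\big(\|G\|_F^2/m\big)^m\big(\|E\|_F^2/k\big)^k .
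\]
\end{lemma}

\begin{proof}
Let $s_1\ge s_2\ge\cdots$ be the singular values of $G$. Then $\sum_{j\le m}s_j^2\le\|G\|_F^2$. By the Eckart--Young theorem, $\sum_{j>m}s_j^2\le\|E\|_F^2$. Apply the arithmetic--geometric mean inequality to each group.
\end{proof}

Suppose $\sigma_{n-1}>0$. For $0\le j<n$, the Hahn--Banach theorem gives a functional $\varphi_j$ of norm one that vanishes on $V_j$ and satisfies $\varphi_j(f_j)=\dist(f_j,V_j)$. The matrix $A=(a_{ij})_{0\le i,j<n}$ with $a_{ij}=\varphi_j(f_i)$ is lower triangular.

Let $d>d_m$. Choose $y_0,\dots,y_{n-1}$ in a subspace of dimension at most $m$ with $\|f_i-y_i\|\le d$, and put $E_{ij}=\varphi_j(f_i-y_i)$. Then
\begin{equation}\label{eq:B}
a_{jj}\ge\gamma\sigma_j,\qquad|a_{ij}|\le\dist(f_i,V_j)\le\sigma_j,\qquad
\rank(A-E)\le m,\qquad|E_{ij}|\le d .
\end{equation}
In a Hilbert space, the $\varphi_j$ are the inner products with the Gram--Schmidt orthonormalization of $(f_j)$. Bessel's inequality then also gives
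\begin{equation}\label{eq:H}
\sum_{j\ge l}|a_{ij}|^2\le\sigma_l^2,\qquad\sum_j|E_{ij}|^2\le d^2\qquad(0\le i,l<n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
Let $n=m+k$. We may assume $\sigma:=\sigma_{n-1}>0$. Put $\beta=\sqrt{k/(k+1)}$, so that $\sum_{i\ge0}\beta^{2i}=k+1$. Define
\[
G_{ij}=\beta^{i-j}a_{ij}/\sigma_j,\qquad\widetilde E_{ij}=\beta^{i-j}E_{ij}/\sigma_j .
\]
Scaling rows and columns preserves rank, so $\rank(G-\widetilde E)\le m$. The matrix $G$ is lower triangular, so \eqref{eq:B} gives $|\det G|\ge\gamma^n$ and $\|G\|_F^2\le n(k+1)$. Since $\sigma_j\ge\sigma$,
\[
\|\widetilde E\|_F^2\le\frac{d^2}{\sigma^2}\sum_{i=0}^{n-1}\beta^{2i}\sum_{j=0}^{n-1}\beta^{-2j}
\le\frac{d^2}{\sigma^2}(k+1)^2\beta^{-2(n-1)}
=\frac{d^2}{\sigma^2}\,k(k+1)\Big(1+\frac1k\Big)^n .
\]
Lemma~\ref{lem:det} yields
\[
\gamma^{2n}\le(n/m)^m\kappa_k^n\,(d/\sigma)^{2k}\le e^k\kappa_k^n\,(d/\sigma)^{2k}.
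\]
Letting $d\downarrow d_m$ proves \eqref{eq:main}. In Hilbert space, \eqref{eq:H} gives $\sum_j\beta^{-2j}|E_{ij}|^2\le\beta^{-2(n-1)}d^2$. This saves a factor $k+1$ in the bound for $\|\widetilde E\|_F^2$, and hence a factor $\sqrt{k+1}$ in the bound for $\sigma$.
\end{proof}

\begin{proposition}[Weighted product inequality]\label{prop:weighted}
Let $X$ be a Hilbert space. Let $N\ge-1$, $m,k\ge1$, $K=m+k$ and $\tau_j=\sigma_{N+j}$. For any weights $0=w_0<w_1\le\dots\le w_K$,
\begin{equation}\label{eq:weighted}
\prod_{j=1}^Kw_j\tau_j^2\le\gamma^{-2K}\Big(\frac Km\Big)^m\Big(\frac Kk\Big)^k\Lambda^m\,(w_Kd_m^2)^k,
\qquad\Lambda=\sum_{j=1}^K(w_j-w_{j-1})\tau_j^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\tau_K>0$. Take $n=N+K+1$. Restrict $A$ and $E$ to the rows and columns $N+1,\dots,N+K$, and multiply column $N+j$ by $\sqrt{w_j}$. Call the results $G$ and $\widetilde E$. Then $\rank(G-\widetilde E)\le m$ and $|\det G|^2\ge\gamma^{2K}\prod_jw_j\tau_j^2$. By \eqref{eq:H}, we have $\|\widetilde E\|_F^2\le Kw_Kd^2$, and each row of $G$ has squared norm
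\[
\sum_{j=1}^Kw_j|a_{i,N+j}|^2=\sum_{l=1}^K(w_l-w_{l-1})\sum_{j=l}^K|a_{i,N+j}|^2\le\Lambda .
\]
Apply Lemma~\ref{lem:det} and let $d\downarrow d_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
We use induction on $r$, proving the claim for all $1\le k\le m$ at once. For $r=1$, Theorem~\ref{thm:banach} gives
\[
\sigma_{m+k-1}^2\le e^2\gamma^{-2}\big(e\gamma^{-2}(k+1)\big)^{m/k}d_m^2\le(2e^3\gamma^{-4}m)^{m/k}d_m^2 ,
\]
which suffices.

Assume the claim for $r$ and fix $k\le m$. Put
\[
K=m+k,\qquad\tau_j=\sigma_{rm+j-1},\qquad M=\Gamma^2L_{r-1}(m).
\]
We must bound $\tau_K$, and we may assume $\tau_K>d_m$. The numbers $u_j=\log(\tau_j^2/\tau_K^2)$ are nonincreasing, and $u_K=0$. The induction hypothesis gives $u_j\le(m/j)\log M$ for $j\le m$. For $j>m$ we have $u_j\le u_m\le\log M$. Hence
\begin{equation}\label{eq:u}
0\le u_j\le(K/j)\log M\qquad(1\le j\le K).
\end{equation}

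Apply Proposition~\ref{prop:weighted} with $N=rm-1$ and the increasing weights $w_j=(j/K)^2\tau_j^{-2}$. Using summation by parts, the inequality $1-e^{-x}\le x$, and \eqref{eq:u}, we get
\begin{align*}
\Lambda&=1+\sum_{j=1}^{K-1}\frac{j^2}{K^2}\Big(1-\frac{\tau_{j+1}^2}{\tau_j^2}\Big)
\le1+\sum_{j=1}^{K-1}\frac{j^2}{K^2}(u_j-u_{j+1})\\
&=1+\sum_{j=1}^{K-1}\frac{2j-1}{K^2}\,u_j\le1+2\log M .
\end{align*}
Since $\Gamma>200$, it follows that $\Lambda\le(3+4\log\Gamma)L_r(m)\le\Gamma L_r(m)$.

The left side of \eqref{eq:weighted} equals $(K!/K^K)^2\ge e^{-2K}$. Also $(K/m)^m(K/k)^k\le2^K$ and $K\le2m$. Therefore
\[
\tau_K^{2k}\le(2e^2\gamma^{-2})^{2m}\Lambda^md_m^{2k}=(\Gamma\Lambda)^md_m^{2k}\le\big(\Gamma^2L_r(m)\big)^md_m^{2k}.
\]
This is the claim for $r+1$.
\end{proof}

\section{Lower bounds: proof of Theorem \ref{thm:sharp}}

The upper bounds in Theorem~\ref{thm:sharp} follow from Theorem~\ref{thm:banach} with $k=(\lambda-1)m$ and from Theorem~\ref{thm:hilbert} with $k=\theta m$. A pure greedy run is admissible for every $\gamma$, so for the lower bounds it suffices to construct pure greedy runs.

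In this section $p,q,k$ are the dimensions of small pattern matrices. Each entry of a pattern will be replaced by an $\ell\times\ell$ block. A \emph{unit} lower triangular matrix has all diagonal entries equal to $1$.

\subsection{Two building blocks}

\begin{lemma}\label{lem:flat}
There is an absolute constant $c_0\ge1$ such that, for every $\ell\ge1$, some real orthogonal $\ell\times\ell$ matrix $U$ satisfies $|U^a|_\infty^2\le c_0|a|/\ell$ for all integers $a\ne0$.
\end{lemma}

\begin{proof}
Write $\mathbf e(x)=e^{2\pi ix}$. Let $U$ be the circulant matrix with eigenvalue $\mathbf e(\nu|\nu|/\ell)$ on the character $x\mapsto\mathbf e(\nu x/\ell)$, for $|\nu|<\ell/2$. If $\ell$ is even, take the eigenvalue $1$ at $\nu=\ell/2$. Then $U$ is unitary. It is real because the eigenvalues at $\pm\nu$ are conjugate. Fourier inversion gives
\[
\ell\,|(U^a)_{xy}|\le2+2\,\Big|\sum_{0<\nu<\ell/2}\mathbf e\Big(\frac{a\nu^2+(x-y)\nu}{\ell}\Big)\Big| .
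\]
Van der Corput's second derivative test \cite[Theorem 5.9]{T} states, for a real phase $\phi$ with $|\phi''|\equiv\eta>0$, that
$|\sum_{\nu=1}^M\mathbf e(\phi(\nu))|\le C(M\eta^{1/2}+\eta^{-1/2})$ with an absolute $C$. Here $\eta=2|a|/\ell$, so the right side above is $O(\sqrt{|a|\ell})$.
\end{proof}

For a $p\times p$ matrix $S$, let $\widehat S$ be the $p\ell\times p\ell$ matrix with blocks $S_{ij}U^{i-j}$. It is conjugate to $S\otimes I_\ell$ by $\diag(U,U^2,\dots,U^p)$. Hence
\begin{equation}\label{eq:rank}
\rank\widehat S=\ell\rank S .
\end{equation}
If $S$ is unit lower triangular, so is $\widehat S$.

\begin{lemma}\label{lem:pattern}
Let $1\le k<p$ and $t\ge1$. There are real $p\times p$ matrices $T$ and $E$, with $T$ unit lower triangular and $E$ strictly upper triangular, such that
\[
\rank(T+E)=p-k,\qquad|T|_\infty\le2^kt,\qquad|E|_\infty\le2^kt^{-(p-k)/k}.
\]
\end{lemma}

\begin{proof}
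Choose $k$ distinct $p$-th roots of unity $\omega_1,\dots,\omega_k$ forming a set closed under conjugation. For this, take $\lfloor k/2\rfloor$ conjugate pairs and add $1$ if $k$ is odd. Write $\prod_j(1-\omega_jz)=\sum_{s=0}^{p-1}b_sz^s$. The $b_s$ are real, $b_0=1$, $|b_s|\le2^k$, and $b_s=0$ for $s>k$.

The eigenvalues of the circulant $(b_{(i-j)\bmod p})$ are the values of this polynomial at the $p$-th roots of unity, so its rank is $p-k$. The matrix with entries $t^{(i-j)/k}b_{(i-j)\bmod p}$ has the same rank. Let $T$ be its lower triangular part, including the diagonal, and let $E$ be the rest. Nonzero entries of $T$ have $0\le i-j\le k$. Nonzero entries of $E$ have $i-j\le k-p$. The bounds follow.
\end{proof}

\subsection{Banach spaces}

Write $\lambda=p/q$ in lowest terms, so that $m=q\ell$ for an integer $\ell$. Put
\[
n=p\ell=\lambda m,\qquad k=p-q,\qquad t=2^{-k}\sqrt{\ell/(c_0p)} .
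\]
If $t<1$, then $m$ is bounded in terms of $\lambda$, and \eqref{eq:trivial} suffices. Otherwise take $T,E$ from Lemma~\ref{lem:pattern}. By Lemma~\ref{lem:flat},
\[
|\widehat T|_\infty\le1,\qquad|\widehat E|_\infty\le2^kt^{-q/k}\sqrt{c_0p/\ell}=t^{-p/k}.
\]

Let $\F$ consist of the rows $f_0,\dots,f_{n-1}$ of $\widehat T$, in $\mathbb R^n$ with the maximum norm. The first $j$ rows span the first $j$ coordinate vectors. So $\dist(f_i,V_j)\le1$ for all $i$, with equality for $i=j$. Selecting the rows in order is therefore a pure greedy run, and $\sigma_{n-1}=1$.

By \eqref{eq:rank}, the rows of $\widehat T+\widehat E$ span a space of dimension $q\ell=m$. Hence $d_m\le t^{-p/k}$, and
\[
\RB(m,n-1)\ge t^{p/k}=c_\lambda\,m^{\lambda/(2(\lambda-1))}.
\]
This proves Theorem~\ref{thm:sharp}(a).

\subsection{Hilbert spaces}

For a unit lower triangular $p\times p$ matrix $T$ and any $p\times p$ matrix $E$, define
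\[
h_j(T)=c_0\max_{i\ge j}\,(i-j)T_{ij}^2,\qquad
H_j(T)=\sum_{i=j}^ph_i(T),\qquad
\varepsilon(T,E)^2=\max_i\sum_{j=1}^pE_{ij}^2\,e^{2H_j(T)} .
\]

\begin{lemma}\label{lem:realize}
Suppose $\rank(T+E)\le q$ and $H_1(T)\le\ell/2$. Then some finite subset of a Euclidean space has $d_{q\ell}\le\varepsilon(T,E)$ and admits a pure greedy run with $\sigma_{p\ell-1}=1$.
\end{lemma}

\begin{proof}
Let $n=p\ell$. For $0\le\nu<n$, let $j(\nu)\in\{1,\dots,p\}$ be the block containing the index $\nu$. Define positive numbers $s_0\ge\dots\ge s_{n-1}$ by
\[
s_{n-1}=1,\qquad s_{\nu+1}^2=\big(1-h_{j(\nu)}(T)/\ell\big)s_\nu^2 .
\]
Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, we have $s_\nu^2\le e^{2H_{j(\nu)}(T)}$.

Let $D=\diag(s_\nu)$, and let $\F$ consist of the rows $f_0,\dots,f_{n-1}$ of $A=\widehat TD$. This matrix is lower triangular with diagonal $(s_\nu)$. For $\mu>\nu$, the entry $A_{\mu\nu}$ vanishes if $\mu$ and $\nu$ lie in the same block. Otherwise Lemma~\ref{lem:flat} applies. In both cases,
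\[
A_{\mu\nu}^2\le h_{j(\nu)}(T)\,s_\nu^2/\ell=s_\nu^2-s_{\nu+1}^2 .
\]
The first $\nu$ rows span the first $\nu$ coordinate vectors. So for $\mu\ge\nu$, telescoping gives
\[
\dist(f_\mu,V_\nu)^2=\sum_{l=\nu}^{\mu}A_{\mu l}^2\le s_\nu^2,
\]
with equality for $\mu=\nu$. Selecting the rows in order is therefore a pure greedy run, with $\sigma_\nu=s_\nu$.

By \eqref{eq:rank}, the matrix $A+\widehat ED$ has rank at most $q\ell$. The rows of each $U^{i-j}$ are unit vectors, so every row of $\widehat ED$ has norm at most $\varepsilon(T,E)$. This proves the bound on $d_{q\ell}$.
\end{proof}

The next lemma shows that each further $q$ rows of the pattern cost one exponential in $H_1$, while the error bound stays the same.

\begin{lemma}\label{lem:tower}
Let $1\le k\le q$ and $t\ge1$. Put
\[
C_1=3c_0q^24^k,\qquad z_1=C_1t^2,\qquad z_{r+1}=e^{10z_r},\qquad p_r=rq+k .
\]
For every $r\ge1$ there are $p_r\times p_r$ matrices $T_r,E_r$, with $T_r$ unit lower triangular, and a factorization $T_r+E_r=W_rZ_r$, with $W_r$ of size $p_r\times q$ and $Z_r$ of size $q\times p_r$, such that
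\[
|Z_r|_\infty\le1,\qquad\max\{p_r,\ |W_r|_\infty,\ H_1(T_r)\}\le z_r,\qquad
\varepsilon(T_r,E_r)\le C_1t^{-q/k}.
\]
\end{lemma}

\begin{proof}
\emph{The case $r=1$.} There are a unit lower triangular $q\times q$ matrix $S$ and a $q\times k$ matrix $Q$ with orthonormal columns such that
\[
|S|_\infty\le2^kt,\qquad|SQ|_\infty\le q2^kt^{1-q/k}.
\]
If $k=q$, take $S=Q=I_q$. If $k<q$, apply Lemma~\ref{lem:pattern} with $p=q$, put $S=T$, and let the columns of $Q$ be an orthonormal basis of $\ker(T+E)$. Then $SQ=-EQ$, which gives the second bound. Now set
\[
T_1=\begin{pmatrix}S&0\\tQ^{\top}&I_k\end{pmatrix},\quad
E_1=\begin{pmatrix}0&SQ/t\\0&0\end{pmatrix},\quad
W_1=\begin{pmatrix}S\\tQ^{\top}\end{pmatrix},\quad
Z_1=\begin{pmatrix}I_q&Q/t\end{pmatrix}.
\]
Then $T_1+E_1=W_1Z_1$ and $|Z_1|_\infty\le1$. The quantities
\[
p_1\le2q,\qquad|W_1|_\infty\le2^kt,\qquad H_1(T_1)\le2c_0q^24^kt^2
\]
are all at most $z_1$. The matrix $E_1$ is supported in the columns $j>q$, where $H_j(T_1)=0$. So $\varepsilon(T_1,E_1)\le\sqrt k\,q2^kt^{-q/k}\le C_1t^{-q/k}$.

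\emph{From $r$ to $r+1$.} Write $z=z_r$ and $b=e^{3z}$. Set
\[
T_{r+1}=\begin{pmatrix}I_q&0\\bW_r&T_r\end{pmatrix},\quad
E_{r+1}=\begin{pmatrix}0&Z_r/b\\0&E_r\end{pmatrix},\quad
W_{r+1}=\begin{pmatrix}I_q\\bW_r\end{pmatrix},\quad
Z_{r+1}=\begin{pmatrix}I_q&Z_r/b\end{pmatrix}.
\]
Again $T_{r+1}+E_{r+1}=W_{r+1}Z_{r+1}$ and $|Z_{r+1}|_\infty\le1$. Also $p_{r+1}\le2z$ and $|W_{r+1}|_\infty\le ze^{3z}\le e^{4z}$.

The lower right block of $T_{r+1}$ is $T_r$, so $H_{q+j}(T_{r+1})=H_j(T_r)$ for $1\le j\le p_r$. Since $z\ge2c_0q+1$,
\[
H_1(T_{r+1})\le z+qc_0\cdot2z\cdot e^{8z}\le z^2e^{8z}\le e^{10z}=z_{r+1}.
\]
The same identity shows that the last $p_r$ rows contribute to $\varepsilon(T_{r+1},E_{r+1})^2$ exactly as before. Each of the first $q$ rows contributes at most
\[
p_rb^{-2}e^{2z}\le ze^{-4z}\le e^{-2z}\le t^{-2q/k},
\]
because $z\ge C_1t^2\ge(q/k)\log t$. This completes the induction.
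\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}(b)]
Write $\theta=k/q$ in lowest terms. Then $m=q\ell$ for an integer $\ell$, and $(r+\theta)m=p_r\ell$. Define $t>0$ by
\[
20qC_1t^2=L_{r-1}(m).
\]
If $t<1$, then $L_{r-1}(m)$ is bounded in terms of $\theta$, and \eqref{eq:trivial} suffices.

Let $t\ge1$ and apply Lemma~\ref{lem:tower}. The numbers $x_j=20qz_j$ satisfy
\[
x_1=L_{r-1}(m),\qquad x_{j+1}=20q\,e^{10z_j}\le e^{x_j}.
\]
Since $L_{r-1}(m)>1$, we have $L_{j-1}(m)=e^{L_j(m)}$ for $1\le j\le r-1$. Hence $x_r\le m$, and so $H_1(T_r)\le z_r\le\ell/20$. The factorization gives $\rank(T_r+E_r)\le q$. Lemma~\ref{lem:realize} now yields
\[
\RH\big(m,(r+\theta)m-1\big)\ge C_1^{-1}t^{q/k}=c_\theta\,L_{r-1}(m)^{1/(2\theta)},
\]
where $c_\theta$ does not depend on $r$ or $m$.
\end{proof}

The examples do not depend on how ties are broken. Replacing each $f_i$ by $(1-\delta)^if_i$ makes the pure greedy run unique and does not increase the widths. It multiplies $\sigma_{n-1}$ by $(1-\delta)^{n-1}$, which tends to $1$ as $\delta\to0$.

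\section{Proofs of Theorems \ref{thm:star} and \ref{thm:rates}}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $J=\log^*m$.

\emph{Upper bound.} Theorem~\ref{thm:hilbert} with $r=J+1$ and $k=m$ gives $\sigma_{n_0}\le\Gamma d_m$, where $n_0=(J+2)m-1$. Let $s\ge1$ be an integer. Apply Proposition~\ref{prop:weighted} with $N=n_0-1$, $k=sm$ and $w_1=\dots=w_K=1$. Here $(K/m)^m(K/k)^k\le(e(s+1))^m$. By monotonicity of the errors,
\[
\sigma_{n_0+(s+1)m-1}^2\le\gamma^{-2}\big(e\Gamma^2(s+1)\big)^{1/(s+1)}d_m^2 .
\]
Since $C>1/\gamma$, the right side is at most $C^2d_m^2$ for some $s=s(C,\gamma)$. So $(J+s+3)m$ steps suffice.

\emph{Lower bound.} Theorem~\ref{thm:sharp}(b) with $\theta=1$ gives an absolute $c>0$ such that
\[
\RH\big(m,(r+1)m-1\big)\ge c\sqrt{L_{r-1}(m)}\qquad\text{for all }r,m\ge1 .
\]
Choose $s=s(C)$ so that the $s$-fold iterate of $\exp$ at $1$ exceeds $(C/c)^2$. Suppose $J\ge s+1$. Then $L_{J-1}(m)>1$, and hence $L_{J-1-s}(m)>(C/c)^2$. Taking $r=J-s$ gives $\RH(m,(J-s+1)m-1)>C$. Since $\RH(m,n)$ is nonincreasing in $n$, at least $(J-s)m$ steps are needed. This conclusion is trivial if $J\le s$.
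\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(a)]
Put $x=n^{1-\alpha/2}\sqrt{\log n}$, $k=\lceil x\rceil$ and $m=n-k+1$. For large $n$ we have $1\le k\le n$, and always $n-m\le x$. Since $(1-y)^\alpha\ge1-\max(1,\alpha)y$ on $[0,1]$,
\[
m^\alpha\ge n^\alpha-\max(1,\alpha)\,n^{\alpha/2}\sqrt{\log n}.
\]
The logarithm of the factor multiplying $d_m$ in \eqref{eq:main} is at most
\[
\frac12+\frac{n+1}{2x}\log\frac{e(n+1)}{\gamma^2}=O_\gamma\big(n^{\alpha/2}\sqrt{\log n}\big).
\]
Together these prove the estimate.

If $\limsup d_n^{1/n}<\rho<1$, the estimate with $\alpha=1$ gives $\limsup\sigma_n^{1/n}\le\rho$. Since also $d_n\le\sigma_n\le\sigma_0$, the two upper limits are always equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(b)]
We use the Euclidean renorming and dyadic subspaces of \cite{W,N}, but estimate each singular value separately. Assume $\sigma_{n-1}>0$. Let $C'>C_0$ and $\Delta=\Delta_{2n}(X)$.

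For each $\nu\in\{1,2,4,\dots\}$ with $\nu\le n/2$, choose a space $Y_\nu$ of dimension at most $\nu$ that approximates $\F$ within $C'\nu^{-\alpha}$. These spaces and $f_0,\dots,f_{n-1}$ span a space of dimension at most $2n$. That space carries a Euclidean norm with $\|y\|\le\|y\|_2\le\Delta\|y\|$.

Let $s_1\ge\dots\ge s_n$ be the singular values of the matrix whose rows are $f_0,\dots,f_{n-1}$ in an orthonormal basis. Their product equals the product of the Euclidean distances from $f_j$ to $V_j$. Hence
\[
(\gamma\sigma_{n-1})^n\le s_1\cdots s_n .
\]
For $2\le j\le n$, let $\nu$ be the power of two in $(j/4,j/2]$. By the Eckart--Young theorem,
\[
\frac j2\,s_j^2\le\sum_{i>\nu}s_i^2\le n\big(\Delta C'\nu^{-\alpha}\big)^2 .
\]
Thus $s_j\le\Delta C'\sqrt{2n/j}\,(4/j)^\alpha$. This also holds for $j=1$, because $s_1\le\sqrt n\,\Delta d_0$. Multiply these bounds, use $n!\ge(n/e)^n$, and let $C'\downarrow C_0$.
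\end{proof}

\end{document}
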